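\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cf}{cf}

\newcommand{\BA}{\mathsf{BA}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\Meager}{\mathcal{M}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Fam}{\mathcal{F}}
\newcommand{\res}{\mathbin{\restriction}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\title{Real order types and the additivity of measure}
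\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baumgartner's Axiom $\BA$ extends Cantor's isomorphism theorem from countable dense sets of reals to $\aleph_1$-dense ones. In the 1980s, Todor\v{c}evi\'c showed that it implies $\mathfrak{b}>\aleph_1$.

We prove that under $\BA$ the union of $\aleph_1$ Lebesgue null sets is null, so that every cardinal in Cicho\'n's diagram exceeds $\aleph_1$. The same follows from the existence of a five element basis for the uncountable linear orders. Indeed, if $\add(\Null)=\aleph_1$, then some uncountable set of reals has no uncountable subtype in common with its reverse. We also construct an entangled set of reals from any set of size $\aleph_1$ which is non-meager or fails to have strong measure zero. Consequently, the productivity of the countable chain condition implies $\add(\Meager)>\aleph_1$.
\end{abstract}

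\maketitle

\section{Introduction}

\subsection{Foreword}

Transfinite constructions on the real line depend on a few classical facts about countable objects. Any two countable dense sets are isomorphic, and the line is covered neither by countably many nowhere dense sets nor by countably many null sets. Each of these facts has a consistent analogue at $\aleph_1$. The analogue of the first is Baumgartner's Axiom, cf.\ \cite{Baumgartner}. It supplies the real type in Moore's five element basis for the uncountable linear orders, cf.\ \cite{Moore}.

Our point of departure is the work of Schilhan and Weinert \cite{SW} on \emph{Hagendorf orders}. These are linear orders which are not well-ordered, but are strictly indecomposable to the right and embed each strictly smaller type into a proper initial segment. Their first example is derived from Baumgartner's Axiom, cf.\ \cite[Theorem 3.2]{SW}. Their real example under $\PFA$ uses two separate consequences of that axiom in place of Cantor's and Baire's theorems: a variant of Baumgartner's theorem, and the meagerness of unions of $\aleph_1$ nowhere dense sets, cf.\ \cite[Theorem 5.3]{SW}.

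The present paper is about these hypotheses, and does not treat Hagendorf's problem itself. We show that the order-theoretic one is much stronger than was known. Cantor's theorem at $\aleph_1$ implies Baire's theorem at $\aleph_1$, and it implies the corresponding additivity of Lebesgue measure as well.

\subsection{Basic notions}

A \emph{real type} is the order type of a set of reals, and $A^*$ denotes the reverse of the order $A$. Two orders are \emph{far} if no uncountable order embeds into both. An uncountable order is \emph{minimal} if it embeds into each of its uncountable suborders. A \emph{basis} is a collection of uncountable orders such that every uncountable linear order contains a copy of one of them.

A set of reals is \emph{$\aleph_1$-dense} if it has exactly $\aleph_1$ points in every non-empty open interval, and $\BA$ says that all such sets are order-isomorphic. We use the standard fact that every uncountable set of reals contains an isomorphic copy of an $\aleph_1$-dense set. Our examples are subsets of $\mathbb{Z}^\omega$ under the lexicographic ordering. This order is isomorphic to the irrationals, so its subsets have real types.

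``Almost all'' means ``all but finitely many''. We write $\Null$, $\Meager$ and $\SN$ for the ideals of null, meager and strong measure zero sets. For such an ideal $\mathcal{I}$, $\add(\mathcal{I})$ is the least number of members of $\mathcal{I}$ whose union is not in $\mathcal{I}$, and $\non(\mathcal{I})$ is the least size of a set not in $\mathcal{I}$. These cardinals are the same for $\mathbb{R}$ and for $2^\omega$. The least size of a subset of $\omega^\omega$ which is unbounded under eventual domination is $\mathfrak{b}$. We have
\[
\aleph_1\leq\add(\Null)\leq\add(\Meager)\leq\mathfrak{b},
\]
and $\add(\Null)$ is the smallest of the ten cardinal characteristics in Cicho\'n's diagram. See \cite{BJ} for all of this.

The next two notions go back to Avraham and Shelah, cf.\ \cite{AS} and \cite{ARS}.

\begin{definition}
Let $A$ be an uncountable order of real type and let $1\leq k<\omega$. A \emph{$k$-family} in $A$ is an uncountable set of injective $k$-tuples from $A$ whose ranges are pairwise disjoint. A pair $(a,b)$ of $k$-tuples \emph{realizes} $\tau\in\{-1,1\}^k$ if $a_i<b_i$ whenever $\tau(i)=1$, and $a_i>b_i$ whenever $\tau(i)=-1$. We call $A$
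\begin{enumerate}
\item \emph{increasing} if, for all $k$, every $k$-family in $A$ contains a pair realizing $(1,\dots,1)$,
\item \emph{entangled} if, for all $k$ and all $\tau\in\{-1,1\}^k$, every $k$-family in $A$ contains a pair realizing $\tau$.
\end{enumerate}
\end{definition}

If an injective partial function from $A$ to $A$ moves uncountably many points, then its graph contains a $2$-family, because each point occurs in at most two of its pairs. An order-reversing map has at most one fixed point. Hence an increasing set is far from its reverse, and its existence refutes $\BA$. In the same way, disjoint subsets of an entangled set are far.

\subsection{The problem}

Abraham, Rubin and Shelah showed that $\BA$ implies $2^{\aleph_0}=2^{\aleph_1}$, cf.\ \cite[Theorem 7.1]{ARS}. Todor\v{c}evi\'c showed that it implies $\mathfrak{b}>\aleph_1$, cf.\ \cite{T89}. His theorem says nothing about the remaining cardinals of Cicho\'n's diagram, except for those above $\mathfrak{b}$. The strongest conclusion one could hope for there is the following.

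\begin{quest}\label{q:main}
Does $\BA$ imply $\add(\Null)>\aleph_1$?
\end{quest}

The effect of $\BA$ on cardinal characteristics has recently been taken up again in \cite{Sw1} and \cite{MSS}. Those papers are motivated by Todor\v{c}evi\'c's question about the pseudointersection number, a cardinal that is not provably comparable with $\add(\Null)$. The closest work to ours is Switzer's \cite{Sw2}, where all of Cicho\'n's diagram is shown to be large under variants of $\BA$ in which order-isomorphisms are replaced by Lipschitz maps. An order-isomorphism comes with no metric control, and this is the difficulty in Question~\ref{q:main}.

\subsection{Further background}

Dushnik and Miller constructed an infinite set of reals whose only self-embedding is the identity, cf.\ \cite{DM}. Their method is to diagonalize against continuum many maps which cover all monotone maps, cf.\ \cite[Fact 4.1]{SW}. A refinement of it produces an entangled set when $\cf(2^{\aleph_0})=\omega_1$, cf.\ \cite{BS}, \cite{T85}. Entangled sets are also added by forcing with uncountably many Cohen or random reals. If there is an entangled set, then there are two ccc posets whose product is not ccc, cf.\ \cite{T85}.

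In the other direction, $\MA_{\aleph_1}$ rules out entangled sets but is consistent with the existence of an increasing set, cf.\ \cite{AS}, \cite{ARS}. In particular, $\add(\Null)>\aleph_1$ does not imply $\BA$.

\subsection{This paper}

In Section~\ref{sec:increasing} we answer Question~\ref{q:main} affirmatively.

\begin{thm}\label{thm:increasing}
If $\add(\Null)=\aleph_1$, then there is an increasing set of reals. In particular, $\BA$ implies $\add(\Null)>\aleph_1$.
\end{thm}

We construct a set on which every order-reversing map satisfies a Lipschitz-like condition, at least on an uncountable part of its domain. No monotone maps are enumerated, so the size of the continuum plays no role.

In Section~\ref{sec:entangled}, a related construction yields the stronger of the two properties from a stronger hypothesis.

\begin{thm}\label{thm:entangled}
If $\non(\Meager)=\aleph_1$ or $\non(\SN)=\aleph_1$, then there is an entangled set of reals. In particular, there is one if some set of size $\aleph_1$ is not null.
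\end{thm}

Section~\ref{sec:consequences} draws the consequences for bases, for minimal and Hagendorf types, and for chain conditions. We end with some questions.

\section{An increasing set from \texorpdfstring{$\add(\Null)=\aleph_1$}{add(N) = aleph 1}}\label{sec:increasing}

In each construction we define distinct sequences $x_\alpha$, for $\alpha<\omega_1$. We identify the tuple $(x_{a_0},\dots,x_{a_{k-1}})$ with the tuple of ordinals $a=(a_0,\dots,a_{k-1})$, and we write $\alpha(a)$ for the least entry of $a$. The map $a\mapsto\alpha(a)$ is injective on any $k$-family.

\subsection{The unbounded case}

We first recall the argument for $\mathfrak{b}=\aleph_1$. It is not new, and is included for completeness.

\begin{prop}[essentially Todor\v{c}evi\'c \cite{T89}]\label{prop:b}
If $\mathfrak{b}=\aleph_1$, then there is an increasing set.
\end{prop}

\begin{proof}
Let $\langle x_\alpha:\alpha<\omega_1\rangle$ be an unbounded sequence of increasing functions in $\omega^\omega$ which is strictly increasing under eventual domination. Let $\Fam$ be a $k$-family. For $a\in\Fam$, let $a^-$ and $a^+$ be the pointwise minimum and maximum of the functions $x_{a_i}$.

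Choose a countable $\mathcal{D}\subseteq\Fam$ such that for all $a\in\Fam$ and $n\in\omega$, some $d\in\mathcal{D}$ satisfies $x_{d_i}\res n=x_{a_i}\res n$ for all $i<k$. Let $\gamma<\omega_1$ be above all entries of members of $\mathcal{D}$. There are an uncountable $\Fam'\subseteq\Fam\setminus\mathcal{D}$ and $m\in\omega$ such that $a^-(n)\geq x_\gamma(n)$ for all $a\in\Fam'$ and $n\geq m$.

The set $\{a^-:a\in\Fam'\}$ is unbounded. So there are $n_*\geq m$ and $a^j\in\Fam'$, for $j\in\omega$, with $(a^j)^-(n_*)\to\infty$. Passing to a subsequence, we may assume that $x_{a^j_i}(n)$ is non-decreasing in $j$ for all $i<k$ and $n<n_*$. Pick $d\in\mathcal{D}$ with $x_{d_i}\res n_*=x_{a^0_i}\res n_*$ for all $i<k$. Pick $N\geq n_*$ such that $d^+(n)\leq x_\gamma(n)$ for $n\geq N$, and then $j$ with $(a^j)^-(n_*)\geq d^+(N)$.

Considering the ranges $n<n_*$, $n_*\leq n\leq N$ and $n>N$ in turn, we get $x_{d_i}(n)\leq x_{a^j_i}(n)$ for all $i<k$ and all $n$. Since $d$ and $a^j$ are disjoint, $(d,a^j)$ realizes $(1,\dots,1)$.
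\end{proof}

\subsection{Slaloms and digits}

From now until the proof of Theorem~\ref{thm:increasing}, assume that $\add(\Null)=\aleph_1<\mathfrak{b}$. Measure enters only through the following characterization, cf.\ \cite{Bartoszynski} and \cite[Section 2.3]{BJ}.

\begin{fact}[Bartoszy\'nski]\label{fact:slalom}
The cardinal $\add(\Null)$ is the least size of a set $G\subseteq\omega^\omega$ with the following property. There is no sequence $\langle S(j):j\in\omega\rangle$ with $|S(j)|\leq(j+1)^2$ such that each $g\in G$ satisfies $g(j)\in S(j)$ for almost all $j$.
\end{fact}

\begin{lemma}\label{lem:wide}
There is a sequence $\langle f_\alpha:\alpha<\omega_1\rangle$ in $\omega^\omega$ such that
\begin{enumerate}
\item for each $j$, the set $T_j=\{f_\alpha\res j:\alpha<\omega_1\}$ is finite,
\item for each uncountable $U\subseteq\omega_1$, we have $|\{f_\alpha\res j:\alpha\in U\}|>j$ for infinitely many $j$.
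\end{enumerate}
\end{lemma}

\begin{proof}
Let $G=\{g_\xi:\xi<\omega_1\}$ be as in Fact~\ref{fact:slalom}, and fix surjections $e_\alpha\colon\omega\to\alpha+1$. Put $S_\alpha(j)=\{g_{e_\alpha(i)}(j):i\leq j\}$. Let $f_\alpha(j)$ be the index of $S_\alpha(j)$ in a fixed enumeration of $[\omega]^{<\omega}$.

Suppose that (2) fails for $U$, and let $S(j)=\bigcup_{\alpha\in U}S_\alpha(j)$. For almost all $j$, this is a union of at most $j+1$ sets, each of size at most $j+1$. Each $\xi<\omega_1$ is of the form $e_\alpha(i)$ with $\alpha\in U$, and then $g_\xi(j)\in S(j)$ for all $j\geq i$. After replacing finitely many $S(j)$ by $\emptyset$, we have a contradiction to the choice of $G$.

Since $\mathfrak{b}>\aleph_1$, some $h$ eventually dominates every $f_\alpha$. Uncountably many $f_\alpha$ then lie everywhere below the same finite modification of $h$. Keeping only these and re-enumerating, we obtain (1) and retain (2).
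\end{proof}

Fix such a sequence. Define two strictly increasing sequences of natural numbers by
\[
w_0=1,\qquad \ell_t=\bigl(1+(w_t)^t\bigr)^{t+1},\qquad w_{t+1}=w_t\cdot(|T_{\ell_t}|+1).
\]
Every $z\in\omega$ has a unique expansion $z=\sum_t d_t w_t$ with $0\leq d_t\leq|T_{\ell_t}|$ and almost all $d_t$ equal to $0$. We call $d_t$ the \emph{digit of $z$ in place $t$}. Two numbers $z,z'$ have the same digits in all places $\geq t$ exactly when $\lfloor z/w_t\rfloor=\lfloor z'/w_t\rfloor$. For each $t$, fix an injection $c_t\colon T_{\ell_t}\to\{0,\dots,|T_{\ell_t}|\}$. Thus a digit in place $t$ can store $f_\alpha\res\ell_t$.

Here is the plan. The sequence $x_\alpha$ will store $f_\alpha$ in certain digits of its entries. Every later $x_\beta$ will copy these digits, and will store $f_\beta$ in much less significant ones. Consider two tuples which do not realize $(1,\dots,1)$ in either order. We will see that they cannot first differ in the shared digits alone. So the insignificant digits determine the shared ones, and there are too few possibilities for the former to allow for Lemma~\ref{lem:wide}(2).

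\subsection{A coherent sequence}

Call $s\in\omega^\omega$ \emph{admissible} if $s(n)=n+r(n)$ for a non-decreasing unbounded $r\in\omega^\omega$. Admissible functions are strictly increasing.

\begin{lemma}\label{lem:slow}
If $s_i$ is admissible for each $i\in\omega$, then there is an admissible $s$ such that, for each $i$, $s(n+1)<s_i(n)$ for almost all $n$.
\end{lemma}

\begin{proof}
Each of the functions $n\mapsto s_i(n)-n-2$ tends to infinity. By diagonalization, there is a non-decreasing unbounded $r\in\omega^\omega$ such that, for each $i$, $r(n+1)\leq s_i(n)-n-2$ for almost all $n$. Put $s(n)=n+r(n)$.
\end{proof}

The next recursion is of the kind familiar from Hausdorff gaps and coherent sequences of functions.

\begin{lemma}\label{lem:coherent}
There are distinct $x_\alpha\in\omega^\omega$ and admissible $s_\alpha$, for $\alpha<\omega_1$, such that the following hold.
\begin{enumerate}
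\item If $s_\alpha(n)<t\leq s_\alpha(n+1)$, then the digit of $x_\alpha(n)$ in place $t$ is $c_t(f_\alpha\res\ell_t)$.
\item If $\alpha<\beta$, then for almost all $n$, $x_\alpha(n)$ and $x_\beta(n)$ have the same digits in all places $\geq s_\alpha(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_0(n)=2n$. Let $x_0(n)$ have the digits prescribed by (1), and $0$ in all other places.

Now let $\beta>0$, and list the ordinals below $\beta$ as $\langle\alpha_i:i\in\omega\rangle$, with repetitions allowed. Let $s_\beta$ be given by Lemma~\ref{lem:slow} for the functions $s_{\alpha_i}$. Put $\mu_j=\max\{\alpha_0,\dots,\alpha_j\}$. By the inductive assumption, there are $N_0<N_1<\cdots$ such that, for all $i\leq j$ and $n\geq N_j$,
\begin{itemize}
\item $x_{\alpha_i}(n)$ and $x_{\mu_j}(n)$ have the same digits in all places $\geq s_{\alpha_i}(n)$,
\item $s_\beta(n+1)<s_{\alpha_i}(n)$.
\end{itemize}
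Let $y(n)=x_{\mu_j}(n)$ for $N_j\leq n<N_{j+1}$, and $y(n)=0$ for $n<N_0$. We obtain $x_\beta(n)$ from $y(n)$ by two changes. In each place $t$ with $s_\beta(n)<t\leq s_\beta(n+1)$ we write $c_t(f_\beta\res\ell_t)$. In place $0$ we write a digit different from that of $x_{\alpha_n}(n)$.

The first change gives (1), and the second ensures that $x_\beta\neq x_{\alpha_n}$. For (2), fix $i$ and $n\geq N_i$. Then $y(n)=x_{\mu_j}(n)$ for some $j\geq i$ with $n\geq N_j$. So $y(n)$ agrees with $x_{\alpha_i}(n)$ in all places $\geq s_{\alpha_i}(n)$, and both changes were made in places below $s_{\alpha_i}(n)$.
\end{proof}

\subsection{The counting argument}

\begin{prop}\label{prop:main}
The set $\{x_\alpha:\alpha<\omega_1\}$ of Lemma~\ref{lem:coherent} is increasing.
\end{prop}

\begin{proof}
Suppose that $\Fam$ is a $k$-family in which no pair realizes $(1,\dots,1)$. Passing to an uncountable subfamily, we may assume that there are $i_0<k$ and $t_0,n_0\in\omega$ such that, for all $a,b\in\Fam$ and $i<k$,
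\begin{itemize}
\item[(a)] $\alpha(a)=a_{i_0}$ and $s_{\alpha(a)}(0)=t_0$,
\item[(b)] for all $n\geq n_0$, $x_{a_i}(n)$ and $x_{\alpha(a)}(n)$ have the same digits in all places $\geq s_{\alpha(a)}(n)$,
\item[(c)] $x_{a_i}\res n_0=x_{b_i}\res n_0$.
\end{itemize}

For $a\in\Fam$, define a function $\rho_a$ on $\omega$ by
\[
\rho_a(u)=
\begin{cases}
\langle x_{a_i}(n)\bmod w_u: i<k\rangle & \text{if } u=s_{\alpha(a)}(n),\\
\ast & \text{if } u\notin\ran(s_{\alpha(a)}).
\end{cases}
\]
There are at most $1+(w_u)^k$ possible values of $\rho_a(u)$. Hence, for $t\geq k$,
\begin{equation}\label{eq:count}
|\{\rho_a\res(t+1):a\in\Fam\}|\leq\bigl(1+(w_t)^k\bigr)^{t+1}\leq\ell_t.
\end{equation}

\begin{claim}\label{claim:determine}
Let $t\geq t_0$ and $a,b\in\Fam$. If $\rho_a\res(t+1)=\rho_b\res(t+1)$, then $f_{\alpha(a)}\res\ell_{t+1}=f_{\alpha(b)}\res\ell_{t+1}$.
\end{claim}

\begin{proof}
The strictly increasing functions $s_{\alpha(a)}$ and $s_{\alpha(b)}$ take the same values $\leq t$, and $t_0$ is one of these. So there is $n$ such that they agree on $\{0,\dots,n\}$, and both satisfy
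\begin{equation}\label{eq:window}
s(n)<t+1\leq s(n+1).
\end{equation}

We show that $x_{a_i}(m)=x_{b_i}(m)$ for all $i<k$ and $m\leq n$. Otherwise, let $m\leq n$ be least such that this fails for some $i$. By (c), $m\geq n_0$. Put $u=s_{\alpha(a)}(m)=s_{\alpha(b)}(m)$, so that $u\leq t$. By (b), the quotients
\[
q=\lfloor x_{a_i}(m)/w_u\rfloor\quad\text{and}\quad q'=\lfloor x_{b_i}(m)/w_u\rfloor
\]
do not depend on $i$. Since $\rho_a(u)=\rho_b(u)$, the corresponding remainders agree for each $i$. Therefore
\[
x_{b_i}(m)-x_{a_i}(m)=(q'-q)\,w_u\qquad\text{for every } i<k.
\]
This number is not $0$, by the choice of $m$. So for every $i$, the sequences $x_{a_i}$ and $x_{b_i}$ first differ at $m$, and the sign of the difference does not depend on $i$. Then $(a,b)$ or $(b,a)$ realizes $(1,\dots,1)$, contrary to our assumption.

In particular, $x_{\alpha(a)}(n)=x_{\alpha(b)}(n)$, by (a). By \eqref{eq:window} and Lemma~\ref{lem:coherent}(1), the digit of this number in place $t+1$ equals both $c_{t+1}(f_{\alpha(a)}\res\ell_{t+1})$ and $c_{t+1}(f_{\alpha(b)}\res\ell_{t+1})$. The claim follows, as $c_{t+1}$ is injective.
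\end{proof}

The set $U=\{\alpha(a):a\in\Fam\}$ is uncountable. For almost every $j$, there is $t\geq\max(k,t_0)$ with $\ell_t\leq j<\ell_{t+1}$. By Claim~\ref{claim:determine} and \eqref{eq:count},
\[
|\{f_\alpha\res j:\alpha\in U\}|\leq|\{f_\alpha\res\ell_{t+1}:\alpha\in U\}|\leq\ell_t\leq j.
\]
This contradicts Lemma~\ref{lem:wide}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:increasing}]
Assume $\add(\Null)=\aleph_1$. If $\mathfrak{b}=\aleph_1$, apply Proposition~\ref{prop:b}. Otherwise apply Proposition~\ref{prop:main}. Under $\BA$, any two uncountable sets of reals contain copies of the same $\aleph_1$-dense set, so no uncountable set of reals is far from its reverse. Thus $\BA$ implies $\add(\Null)>\aleph_1$.
\end{proof}

\section{Entangled sets}\label{sec:entangled}

To realize all patterns, later points have to copy information from earlier ones with varying signs. A given pattern is then available only on an infinite set of coordinates, which is why we need a stronger hypothesis. The copying below is a form of Sierpi\'nski's covering of $\omega_1\times\omega_1$ by countably many functions and their inverses. The device of letting the direction of a lexicographic order vary along the coordinates is known from Shelah's entangled orders in pcf theory, cf.\ \cite{ShCA}.

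We write $[v]$ for the set of members of $2^\omega$ extending $v\in2^{<\omega}$. A set $X\subseteq2^\omega$ has strong measure zero if for every $p\in\omega^\omega$ it can be covered by sets $[v_j]$, $j\in\omega$, with $|v_j|\geq p(j)$.

\begin{proof}[Proof of Theorem~\ref{thm:entangled}]
Assume that there is no entangled set. Let $X=\{g_\xi:\xi<\omega_1\}\subseteq2^\omega$ and $p\in\omega^\omega$. We show that $X$ is meager and has a cover as above for $p$. As strong measure zero sets are null, this proves the theorem.

Choose positive integers $W_n$, $L_n$, $B_n$ by recursion on $n$, in this order, so that
\begin{itemize}
\item $W_n=(n+1)\bigl(\prod_{m<n}2B_m\bigr)^n$,
\item $2^{L_n}\geq2^nW_n$, and $L_n\geq p(j)$ for all $j<W_0+\dots+W_n$,
\item $B_n=2^{(n+1)L_n}$.
\end{itemize}
For each $n$, fix a bijection between $\{1,\dots,B_n\}$ and the set of $(n+1)$-tuples of binary strings of length $L_n$. Fix surjections $e_\alpha\colon\omega\to\alpha+1$ and distinct $r_\alpha\in2^\omega$, for $\alpha<\omega_1$. Let $h_\alpha(n)\in\{1,\dots,B_n\}$ be the code of
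\[
\langle g_{e_\alpha(j)}\res L_n: j\leq n\rangle.
\]

An \emph{instruction} is a function from the binary strings of some fixed finite length to $\omega\times\{-1,1\}$. Let $\langle\pi_n:n\in\omega\rangle$ list all instructions, each one infinitely often, and let $d_n$ be the length of the strings in the domain of $\pi_n$. Define $x_\alpha\in\mathbb{Z}^\omega$ by
\[
x_\alpha(n)=\sigma\cdot h_{e_\alpha(j)}(n),\qquad\text{where }(j,\sigma)=\pi_n(r_\alpha\res d_n).
\]
There are at most $2B_n$ possible values of $x_\alpha(n)$, and none of them is $0$. If $\alpha\neq\beta$, then some instruction assigns opposite signs to the initial segments of $r_\alpha$ and $r_\beta$. So the $x_\alpha$ are distinct.

Since $\{x_\alpha:\alpha<\omega_1\}$ is not entangled, there are a $k$-family $\Fam$ and $\tau\in\{-1,1\}^k$ such that no pair from $\Fam$ realizes $\tau$. Passing to an uncountable subfamily, we find distinct strings $u_0,\dots,u_{k-1}$ of a common length and $j_0,\dots,j_{k-1}\in\omega$ such that, for all $a\in\Fam$ and $i<k$,
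\[
r_{a_i}\in[u_i]\quad\text{and}\quad e_{a_i}(j_i)=\alpha(a).
\]
Let $\pi$ be an instruction with $\pi(u_i)=(j_i,\tau(i))$ for all $i<k$, and let $M$ be the infinite set $\{n\geq k:\pi_n=\pi\}$. Then
\begin{equation}\label{eq:signs}
x_{a_i}(n)=\tau(i)\cdot h_{\alpha(a)}(n)\qquad\text{for all } a\in\Fam,\ i<k,\ n\in M.
\end{equation}

\begin{claim}
There are non-empty sets $S_n$, $n\in M$, each consisting of at most $W_n$ strings of length $L_n$, such that every $g\in X$ satisfies $g\res L_n\in S_n$ for almost all $n\in M$.
\end{claim}

\begin{proof}
Let $n\in M$, and let $a,b\in\Fam$ satisfy $x_{a_i}\res n=x_{b_i}\res n$ for all $i<k$. If $h_{\alpha(a)}(n)<h_{\alpha(b)}(n)$, then $(a,b)$ realizes $\tau$, by \eqref{eq:signs}. By symmetry we conclude that $h_{\alpha(a)}(n)=h_{\alpha(b)}(n)$. Hence, as $a$ ranges over $\Fam$, the number $h_{\alpha(a)}(n)$ takes at most $\bigl(\prod_{m<n}2B_m\bigr)^k$ values. Each of these codes $n+1$ strings. Let $S_n$ be the set of all strings obtained in this way. As $n\geq k$, we have $|S_n|\leq W_n$.

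Given $\xi<\omega_1$, pick $a\in\Fam$ with $\alpha(a)\geq\xi$, and $j$ with $e_{\alpha(a)}(j)=\xi$. Then $g_\xi\res L_n\in S_n$ for all $n\in M$ with $n\geq j$.
\end{proof}

By the claim, $X$ is covered by the closed sets
\[
K_m=\{g\in2^\omega: g\res L_n\in S_n\text{ for all } n\in M\setminus m\},\qquad m\in\omega.
\]
Each $K_m$ is null, since $W_n2^{-L_n}\leq2^{-n}$, and is therefore nowhere dense. So $X$ is meager.

Finally, list the members of the sets $S_n$, in increasing order of $n\in M$, as $\langle v_j:j\in\omega\rangle$. The members of $S_n$ receive indices below $W_0+\dots+W_n$, so $|v_j|\geq p(j)$ for all $j$. By the claim, the sets $[v_j]$ cover $X$.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Baumgartner's Axiom and the five element basis}

\begin{cor}\label{cor:BA}
Each of the following implies $\add(\Null)>\aleph_1$.
\begin{enumerate}
\item $\BA$.
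\item Every $\aleph_1$-dense set of reals is isomorphic to its reverse.
\item No two uncountable real types are far.
\item The uncountable linear orders have a basis with five elements.
\end{enumerate}
\end{cor}

\begin{proof}
Assume $\add(\Null)=\aleph_1$ and let $A$ be increasing. Uncountable subsets of $A$ are increasing as well, so we may take $A$ to be $\aleph_1$-dense. As $A$ and $A^*$ are far, (1), (2) and (3) fail.

Let $C$ be a Countryman line, cf.\ \cite{ShC}. It is far from $C^*$ and, being an Aronszajn line, from $\omega_1$, $\omega_1^*$ and all real types. So $\omega_1$, $\omega_1^*$, $C$, $C^*$, $A$ and $A^*$ are pairwise far, and every basis has at least six elements.
\end{proof}

Thus each of (1)--(4) implies that the Lebesgue measurable sets, and the sets with the Baire property, are closed under unions of size $\aleph_1$. Every $\mathbf{\Sigma}^1_2$ set is a union of $\aleph_1$ Borel sets, so it is then measurable and has the Baire property. If in addition $2^{\aleph_0}=\aleph_2$, then all ten cardinals in Cicho\'n's diagram equal $\aleph_2$.

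\subsection{Minimal types and Hagendorf types}

The real Hagendorf order of size $\aleph_1$ in \cite[Theorem 3.10]{SW} is built from minimal real types. A single non-meager or non-null set of size $\aleph_1$ suffices to produce a real type which contains neither kind of order, and to bring the theorem of Dushnik and Miller down to size $\aleph_1$.

\begin{cor}
If $\non(\Meager)=\aleph_1$ or $\non(\SN)=\aleph_1$, then there is an $\aleph_1$-dense set of reals $E$ such that
\begin{enumerate}
\item the only self-embedding of $E$ is the identity,
\item no uncountable suborder of $E$ is minimal or Hagendorf.
\end{enumerate}
Moreover, the uncountable linear orders have no countable basis.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:entangled}, there is an $\aleph_1$-dense entangled set $E$. Recall that its disjoint subsets are far. If a self-embedding $f$ moves $x$, then it maps the uncountable set of points strictly between $x$ and $f(x)$ to a set disjoint from it. This proves (1).

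An uncountable $A\subseteq E$ can be split into an uncountable initial segment $A_0$ and an uncountable final segment $A_1$. If $A$ were minimal or strictly indecomposable to the right, then $A$, and hence $A_0$, would embed into $A_1$. This proves (2). For the last assertion, partition $E$ into $\aleph_1$ uncountable sets.
\end{proof}

\subsection{Chain conditions}

\begin{cor}\label{cor:ccc}
If the product of any two ccc posets is ccc, then $\add(\Meager)>\aleph_1$.
\end{cor}

\begin{proof}
By results of Todor\v{c}evi\'c, the hypothesis implies that $\mathfrak{b}>\aleph_1$ and that there is no entangled set, cf.\ \cite{T86} and \cite{T85}. Theorem~\ref{thm:entangled} gives $\non(\SN)>\aleph_1$. By a theorem of Miller, $\add(\Meager)=\min\{\mathfrak{b},\non(\SN)\}$, cf.\ \cite{Miller}.
\end{proof}

\section{Open questions}

Our proof of Theorem~\ref{thm:increasing} yields two far real types, but not three.

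\begin{quest}
Is $\add(\Null)=\aleph_1$ consistent with the existence of a finite basis for the uncountable linear orders?
\end{quest}

In such a model, the increasing set would contain a minimal suborder $A$. Then $A$ and $A^*$ would be incomparable minimal real types, and the proof of \cite[Theorem 3.10]{SW} would give a real Hagendorf order of size $\aleph_1$.

\begin{quest}
Does $\add(\Null)=\aleph_1$, or at least $\mathfrak{b}=\aleph_1$, imply that there is an entangled set? Can $\add(\Meager)$ be replaced by $\add(\Null)$ in Corollary~\ref{cor:ccc}?
\end{quest}

The recursion in Lemma~\ref{lem:coherent} uses that every stage is countable.

\begin{quest}
Does $\ZFC$ prove that there are two sets of reals of size $\add(\Null)$ with no common subtype of that size?
\end{quest}

\end{document}
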